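\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage[a4paper,textwidth=155mm,top=27mm,bottom=29mm]{geometry}
\usepackage[colorlinks,linkcolor=brown,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\B{{\mathcal B}}
\def\V{{\mathcal V}}
\def\ee{{\mathrm e}}
\def\eps{\varepsilon}
\def\uu{{\widehat{\bm u}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Bias and fluctuation of the Bradley--Terry MLE\\ under general comparison graphs}
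\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator (MLE) in the Bradley--Terry model on an arbitrary comparison graph with $n$ objects. We show that its error for the pair $(i,j)$ is at most of order $\sqrt{R_{ij}\log n}+F_{ij}$, where $R_{ij}$ is the effective resistance and $F_{ij}$ measures the length of the electrical flow from $i$ to $j$. The only hypothesis is that this bound is below an absolute constant on the compared pairs. In terms of the spectral gap $\lambda_2$ of the Fisher information, we obtain the pairwise bound $\sqrt{R_{ij}\log n}+\log n/\lambda_2$ and the uniform rate $\sqrt{\log n/\lambda_2}$ whenever $\lambda_2\geq C\log n$, with no assumption on the dynamic range. This improves the recent results of Han, Luo and Xu and of Yang and Ma, and the threshold, the rate and the remainder are all optimal up to constants. In the worst case over comparable models, the general bound is tight up to logarithmic factors for every graph with enough comparisons. The flow term cannot be omitted: the MLE can be inconsistent when all effective resistances are $O(n^{-1/2})$. We also prove asymptotic normality around a deterministic center for every pair, without a balancing condition.
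\end{abstract}

\section{Introduction}

Many rankings, from sports tables to leaderboards of language models, are built from comparisons between two objects at a time. In the Bradley--Terry (BT) model \cite{Zer29,BT52}, each of $n$ objects has an unknown utility $u_i^*$, and
\[
\P(i\text{ defeats }j)=\sigma(u_i^*-u_j^*),\qquad \sigma(x)\coloneqq(1+\ee^{-x})^{-1}.
\]
We ask how the accuracy of the MLE $\uu$ depends on the comparison graph when $n$ is large. Writing $\nabla_{ij}\bm f\coloneqq f_i-f_j$, we consider the pairwise errors $\nabla_{ij}(\uu-\bm u^*)$ and their largest absolute value $\Delta_n$.

The Fisher information of the model is a weighted graph Laplacian. We denote its spectral gap by $\lambda_2$ and its effective resistances by $R_{ij}$. Since $R_{ij}$ is the Cram\'er--Rao variance for $\nabla_{ij}\bm u^*$, the ideal result would be a simultaneous error bound of order $\sqrt{R_{ij}\log n}$ whenever these quantities are small. We show that this is false for the MLE, and we identify the term that has to be added.

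\paragraph{Related work.}
Simons and Yao \cite{SY99} treated the complete graph. For the Erd\H{o}s--R\'enyi graph $G(n,p)$, the optimal rate $\sqrt{\log n/(np)}$ holds down to $np\geq C\log n$ \cite{CFMW19,CGZ22}, and asymptotic normality was studied in \cite{HYTC20,GSZ23}. For general graphs, \cite{LSR22} gave bounds that involve degree ratios, and \cite{HXC23} used a chaining argument. Effective resistance entered the subject through least-squares estimators; see \cite{HOS20}. Chen \cite{Che23} bounded the MLE error by $\sqrt{R_{ij}\log n}$ plus $\log n$ times a weighted $\ell_1$-norm of the electrical flow, under a compatibility condition on every edge. This analysis was applied to a reweighted MLE on semirandom graphs in \cite{YCOM24}.

Two recent papers are closest to ours. Han, Luo and Xu \cite[Theorem~4.1]{HLX26} proved that, if the utilities have bounded range and $\lambda_2=\omega((\log n)^2)$, then with high probability
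\begin{equation}\label{eq:hlx}
|\nabla_{ij}(\uu-\bm u^*)|\lesssim\sqrt{R_{ij}\log n}+\frac{(\log n)^2}{\lambda_2}\qquad\text{for all }i,j.
\end{equation}
They also obtained asymptotic normality under the balancing condition $\lambda_2^2R_{ij}=\omega((\log n)^4)$, and they gave a bipartite design with a bias of order $1/\lambda_2$. Yang and Ma \cite[Theorem~3.1]{YM26} proved, for bounded range, that $\Delta_n\lesssim(\log n)^{3/2}/\sqrt{\lambda_2}$ when $\lambda_2\geq C\log n$. They also cover Rank Centrality and outcome-adaptive designs, which we do not consider. Together, these papers give uniform consistency for $\lambda_2=\omega((\log n)^2)$, and the rate $\sqrt{\log n/\lambda_2}$ for $\lambda_2\gtrsim(\log n)^3$.

\paragraph{Main results.}
Send a unit current from $i$ to $j$, and give each edge a length equal to its effective resistance. The \emph{flow length} $F_{ij}$ is the mean distance travelled by the current, maximized over changes of each conductance by at most one half of its value (Definition~\ref{def:F}).

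\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}]
If $\sqrt{R_{ij}\log n}+F_{ij}$ is below an absolute constant for every compared pair, then with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:intro}
|\nabla_{ij}(\uu-\bm u^*)|\lesssim\sqrt{R_{ij}\log n}+F_{ij}\qquad\text{for all }i,j.
\end{equation}
In particular, if $\lambda_2\geq C\log n$, then
\begin{equation}\label{eq:intro2}
|\nabla_{ij}(\uu-\bm u^*)|\lesssim\sqrt{R_{ij}\log n}+\frac{\log n}{\lambda_2},\qquad
\Delta_n\lesssim\sqrt{\frac{\log n}{\lambda_2}}.
\end{equation}
All constants are absolute, whatever the range of the utilities.
\end{theorem}

The spectral statement is optimal. Its threshold and uniform rate are attained by stars (Remark~\ref{rem:star}). Its remainder, including the logarithm, is attained by a wired tree (Theorem~\ref{thm:layer}(ii)). As an application, the ordinary MLE keeps the optimal Erd\H{o}s--R\'enyi rate on all supergraphs of $G(n,p)$, throughout the range $np\geq C\log n$ (Theorem~\ref{thm:random}).

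The bound \eqref{eq:intro} also applies to graphs whose spectral gap tends to zero. It gives the exact consistency threshold for a family of thick paths, some of which have an inconsistent MLE although $\max R_{ij}=O(n^{-1/2})$ (Theorem~\ref{thm:layer}(i)). Moreover, for every graph with enough comparisons and every pair, some comparable model on that graph has error at least of order $\sqrt{R_{ij}}+F_{ij}/\log n$ (Theorem~\ref{thm:lower}).

The term $F_{ij}$ accounts for a deterministic bias. Once this bias is subtracted, every pair is asymptotically normal with variance $R_{ij}$. Without centering, it suffices that $\lambda_2^2R_{ij}=\omega((\log n)^2)$, and this condition cannot be weakened (Theorems~\ref{thm:norm} and~\ref{thm:layer}(ii)).

The proofs in \cite{Che23,HLX26} first bound the linearized error on all edges at once and then argue deterministically. Squaring that bound costs a factor $\log n$. We instead study the fluctuation and the mean of the estimator separately. The main new step bounds the total squared influence of the individual comparisons on $\nabla_{ij}\uu$ by $O(R_{ij})$, using only that edge resistances are small. The mean then solves a linear network equation driven by variances, in which no logarithm appears.

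We borrow two things from \cite{HLX26}: the device of a surrogate likelihood, and the spectral estimate \eqref{eq:hlx-lemma}. Deriving concentration for the solution of a random elliptic equation from its sensitivity to each input is familiar in stochastic homogenization; see, e.g., \cite{GO11}.

\paragraph{Organization and notation.}
Section~\ref{sec:ps} describes the model, and Section~\ref{sec:en} introduces the flow length. Section~\ref{sec:asy} states the results and examples, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:con} lists what remains open. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbols $o$ and $\omega$ refer to sequences of models with $n\to\infty$, and the index $n$ is usually suppressed.

\section{Problem setup}\label{sec:ps}

Let $([n],E)$ be a connected graph with $n\geq3$ and an arbitrary orientation of its edges. Put $\bm x_{ij}\coloneqq\bm e_i-\bm e_j$, so that $\nabla_{ij}\bm f=\bm x_{ij}^\top\bm f$. An edge $e=(k,l)$ may replace the pair $kl$ in any subscript. The objects joined by $e$ are compared $m_e\geq1$ times, and $k$ wins $Y_e$ of these comparisons. All comparisons are independent, so
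\[
Y_e\sim\operatorname{Binomial}(m_e,\sigma(\theta_e)),\qquad\theta_e\coloneqq\nabla_e\bm u^*.
\]
We normalize $\bm1^\top\bm u^*=0$ and denote the dynamic range by $\kappa\coloneqq\max_{i,j}\nabla_{ij}\bm u^*$. The log-likelihood is strictly concave on $\bm1^\perp$. Hence any $\bm u\in\bm1^\perp$ that solves
\begin{equation}\label{eq:score}
\sum_{e\in E}\bigl(Y_e-m_e\sigma(\nabla_e\bm u)\bigr)\bm x_e=\bm0
\end{equation}
is the unique MLE $\uu$.

Define the Fisher weights $w_e(\bm u)\coloneqq m_e\sigma'(\nabla_e\bm u)$ and $\bm w\coloneqq\bm w(\bm u^*)$. They satisfy
\begin{equation}\label{eq:wm}
\ee^{-\kappa}m_e/4\leq w_e\leq m_e/4 .
\end{equation}
The Fisher information and the linearized error are
\[
\bm L\coloneqq\sum_ew_e\bm x_e\bm x_e^\top,\qquad
\bm z\coloneqq\bm L^\dagger\sum_e\bigl(Y_e-m_e\sigma(\theta_e)\bigr)\bm x_e .
\]

\section{Electrical networks}\label{sec:en}

\subsection{Spectral gap and effective resistance}

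For conductances $\bm c\in(0,\infty)^E$, let $\bm L_{\bm c}\coloneqq\sum_ec_e\bm x_e\bm x_e^\top$, and let $\lambda_2(\bm c)$ be its second smallest eigenvalue. The effective resistance and the unit electrical flow from $i$ to $j$ are
\[
R_{ij}(\bm c)\coloneqq\bm x_{ij}^\top\bm L_{\bm c}^\dagger\bm x_{ij},\qquad
I_e^{ij}(\bm c)\coloneqq c_e\,\bm x_e^\top\bm L_{\bm c}^\dagger\bm x_{ij}.
\]
The flow does not change when $\bm c$ is multiplied by a scalar. We use the following standard facts; see \cite{LP16}. If $\bm c\geq\alpha\bm c'$, then $R_{ij}(\bm c)\leq R_{ij}(\bm c')/\alpha$ and $\lambda_2(\bm c)\geq\alpha\lambda_2(\bm c')$ (Rayleigh monotonicity). In addition,
\begin{equation}\label{eq:facts}
\sum_e\frac{I_e^{ij}(\bm c)^2}{c_e}=R_{ij}(\bm c)\leq\frac2{\lambda_2(\bm c)},\qquad
\sum_ec_eR_e(\bm c)=n-1 .
\end{equation}

\subsection{Length of electrical flows}

In this subsection, $\bm w$ may be any vector of positive conductances.

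\begin{definition}[Flow length]\label{def:F}
For $\bm J\in\R^E$, let $\len_{\bm w}(\bm J)\coloneqq\sum_e|J_e|R_e(\bm w)$. The flow length between $i$ and $j$ is
\[
F_{ij}(\bm w)\coloneqq\max_{\bm c\in\B(\bm w)}\len_{\bm w}\bigl(\bm I^{ij}(\bm c)\bigr),\qquad
\B(\bm w)\coloneqq\prod_{e\in E}\Bigl[\frac{w_e}2,\frac{3w_e}2\Bigr].
\]
We also set
\[
\rho(\bm w)\coloneqq\max_{e\in E}R_e(\bm w),\qquad
\eps(\bm w)\coloneqq\sqrt{\rho(\bm w)\log n}+\max_{e\in E}F_e(\bm w).
\]
\end{definition}

When $R_{ij}$, $F_{ij}$, $\lambda_2$, $\rho$ or $\eps$ has no argument, it is evaluated at $\bm w$. On a tree the flow follows a fixed path, so $F_{ij}=R_{ij}$. In general we have two bounds.

\begin{lemma}\label{lm:F}
For all $i\neq j$,
\[
F_{ij}\leq\min\Bigl\{\frac{36+24\log n}{\lambda_2},\ \sqrt{3n\rho R_{ij}}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\bm c\in\B(\bm w)$. Then $R_e\leq\frac32R_e(\bm c)$, $R_{ij}(\bm c)\leq2R_{ij}$ and $\lambda_2(\bm c)\geq\lambda_2/2$. The first bound thus follows from \cite[Lemma~3]{HLX26}, a deterministic estimate valid for every connected network:
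\begin{equation}\label{eq:hlx-lemma}
\sum_e|I_e^{ij}(\bm c)|R_e(\bm c)\leq\frac{12+8\log n}{\lambda_2(\bm c)}.
\end{equation}
By \eqref{eq:facts}, $\sum_eI_e^{ij}(\bm c)^2/w_e\leq3R_{ij}$ and $\sum_ew_eR_e^2\leq n\rho$. The Cauchy--Schwarz inequality gives the second bound.
\end{proof}

The next lemma is needed only for the bias formula and for Theorem~\ref{thm:lower}.

\begin{lemma}[Dependence on the conductances]\label{lm:stab}
Fix $i\neq j$.
\begin{enumerate}
\item[(i)] The maximum defining $F_{ij}$ is attained at a corner of $\B(\bm w)$.
\item[(ii)] There is an absolute constant $c_0>0$ with the following property. Suppose that $\rho\leq1$, $\bm c\in\B(\bm w)$, and $|c'_e-c_e|\leq\eta w_e$ for all $e$, where $\eta\leq c_0(\log n)^{-2}$. Then
\[
\len_{\bm w}\bigl(\bm I^{ij}(\bm c')-\bm I^{ij}(\bm c)\bigr)\leq C\eta(\log n)^2F_{ij}+n^{-1}\sqrt{R_{ij}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
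(i) By Kirchhoff's formula, $\bm I^{ij}(\bm c)$ is the average of the unit flows along the $i$--$j$ paths of the spanning trees, each tree being weighted by the product of its conductances. As a function of one coordinate $c_e$, it is an affine function divided by a positive affine function. It is therefore a convex combination of its values at $c_e=w_e/2$ and $c_e=3w_e/2$. Since $\len_{\bm w}$ is a norm, the coordinates can be moved to endpoints one at a time without decreasing the length.

(ii) We approximate the flow by a polynomial of degree $O(\log n)$. Let $\bm Q$ have columns $\bm x_e$, and set $\bm W=\diag(\bm w)$,
\[
\bm\Pi=\bm W^{1/2}\bm Q^\top\bm L_{\bm w}^\dagger\bm Q\bm W^{1/2},\qquad
\bm a=\bm W^{1/2}\bm Q^\top\bm L_{\bm w}^\dagger\bm x_{ij}.
\]
Then $\bm\Pi$ is the orthogonal projection onto the range of $\bm W^{1/2}\bm Q^\top$, and $\|\bm a\|_2^2=R_{ij}$. Let $\mathcal C_s$ be the set of diagonal matrices with entries in $[-s,s]$. For $\bm D\in\mathcal C_{2/3}$, let $\bm v$ and $\bm J(\bm D)$ be the voltage and the flow from $i$ to $j$ under the conductances $(1+\bm D)\bm w$. The vector $\bm g=\bm W^{1/2}\bm Q^\top\bm v$ satisfies $\bm Q\bm W^{1/2}(1+\bm D)\bm g=\bm x_{ij}$, and hence $\bm g+\bm\Pi\bm D\bm g=\bm a$. Therefore
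\[
\bm J(\bm D)=\bm W^{1/2}(1+\bm D)\sum_{k\geq0}(-\bm\Pi\bm D)^k\bm a .
\]
Let $\bm P(\bm D)$ be the polynomial of degree at most $d$ obtained by keeping the terms with $k<d$. By \eqref{eq:facts}, $\len_{\bm w}(\bm W^{1/2}\bm f)\leq\sqrt n\|\bm f\|_2$ for every $\bm f\in\R^E$. We can thus choose $1\leq d\lesssim\log n$ so that, on $\mathcal C_{2/3}$,
\begin{equation}\label{eq:approx}
\len_{\bm w}\bigl(\bm J(\bm D)-\bm P(\bm D)\bigr)\leq5(2/3)^d\sqrt{nR_{ij}}\leq\gamma\coloneqq\frac{\sqrt{R_{ij}}}{3n}.
\end{equation}

Let $A(s)$ be the maximum of $\len_{\bm w}(\bm P)$ on $\mathcal C_s$. Markov's inequality \cite{BE95} states that $|p'(0)|\leq2d^2\max_{[0,1]}|p|$ for real polynomials of degree at most $d$. By duality it holds for polynomials with values in a normed space. Given $\bm D,\bm H\in\mathcal C_s$, apply it on the segments from $\bm D$ to $\bm H$ and from $\bm D$ to $-\bm H$, and subtract. This shows that the derivative of $\bm P$ at $\bm D$ in the direction $\bm H$ has length at most $2d^2A(s)$. For $s\geq1/2$, the map $\bm P$ is therefore $4d^2A(s)$-Lipschitz on $\mathcal C_s$ with respect to the maximum norm.

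Take $s=1/2+\eta$, and choose $c_0$ so that $8d^2\eta\leq1$. Then $s\leq2/3$ and $A(s)\leq A(1/2)+4d^2\eta A(s)$, so $A(s)\leq2A(1/2)\leq2(F_{ij}+\gamma)$. The vectors $\bm c$ and $\bm c'$ correspond to points of $\mathcal C_s$ at distance at most $\eta$. By \eqref{eq:approx}, the difference of their flows has length at most $8d^2\eta(F_{ij}+\gamma)+2\gamma\leq8d^2\eta F_{ij}+3\gamma$.
\end{proof}

\section{Asymptotic theory}\label{sec:asy}

\subsection{Main results}

From now on, $\bm w$ denotes the Fisher weights. Our main theorem is nonasymptotic.

\begin{theorem}[Uniform consistency]\label{thm:main}
Suppose that $\eps\leq1/48$. With probability at least $1-n^{-2}$, the MLE exists uniquely and, for all $i\neq j$,
\begin{equation}\label{eq:main}
|\nabla_{ij}(\uu-\bm u^*)|\leq16\sqrt{R_{ij}\log n}+4F_{ij}.
\end{equation}
More precisely, there is a deterministic vector $\bm b$ such that, on the same event and for all $i\neq j$,
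\begin{equation}\label{eq:expansion}
|\nabla_{ij}\bm b|\leq4F_{ij},\qquad
|\nabla_{ij}(\uu-\bm u^*-\bm z-\bm b)|\lesssim\eps\sqrt{R_{ij}\log n}.
\end{equation}
\end{theorem}

If the right-hand side of \eqref{eq:main} tends to zero uniformly, then the hypothesis holds automatically, and the MLE is uniformly consistent. By \eqref{eq:facts} and Lemma~\ref{lm:F},
\begin{equation}\label{eq:epsgap}
\eps\leq\sqrt{\frac{2\log n}{\lambda_2}}+\frac{60\log n}{\lambda_2},
\end{equation}
and we obtain the following consequence.

\begin{corollary}[Spectral gap]\label{cor:gap}
There is an absolute constant $C$ such that, if $\lambda_2\geq C\log n$, then with probability at least $1-n^{-2}$ the MLE exists uniquely and \eqref{eq:intro2} holds for all $i\neq j$.
\end{corollary}

Table~\ref{tab} compares the available spectral bounds. The dependence on $\kappa$ also improves. In terms of the comparison counts $\bm m$, \eqref{eq:wm} gives $\Delta_n\lesssim\sqrt{\ee^\kappa\log n/\lambda_2(\bm m)}$ for $\lambda_2(\bm m)\geq C\ee^\kappa\log n$, whereas the bound of \cite{YM26} is $\sqrt{\ee^{2\kappa}(\log n)^3/\lambda_2(\bm m)}$.

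\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
&Pairwise error bound&Uniform consistency\\
\midrule
\cite{YM26}&$(\log n)^{3/2}/\sqrt{\lambda_2}$&$\lambda_2=\omega((\log n)^3)$\\
\cite{HLX26}&$\sqrt{R_{ij}\log n}+(\log n)^2/\lambda_2$&$\lambda_2=\omega((\log n)^2)$\\
Corollary~\ref{cor:gap}&$\sqrt{R_{ij}\log n}+\log n/\lambda_2$&$\lambda_2=\omega(\log n)$\\
\bottomrule
\end{tabular}
\caption{Spectral guarantees for the MLE. The first two rows are stated for bounded $\kappa$.}\label{tab}
\end{table}

\begin{remark}\label{rem:star}
The threshold and the uniform rate are optimal. Take a star with $\ell$ comparisons per edge and $\bm u^*=\bm0$, so that $\lambda_2=\ell/4$. The likelihood equations read $\sigma(\nabla_e\uu)=Y_e/\ell$. The standard binomial lower bound gives $\P(Y_e/\ell\geq1/2+s)\geq c\,\ee^{-C\ell s^2}$ for $0\leq s\leq1/8$, and this is at least $cn^{-1/2}$ when $s=\min\{1/8,\sqrt{\log n/(2C\ell)}\}$. The $n-1$ edges are independent. With probability tending to one, therefore, either the MLE does not exist or $\Delta_n\gtrsim\min\{1,\sqrt{\log n/\lambda_2}\}$.
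\end{remark}

We turn to the limiting distribution. Define
\begin{equation}\label{eq:beta}
\beta_{ij}(\bm u)\coloneqq\frac12\sum_{e\in E}I_e^{ij}(\bm w(\bm u))\,R_e(\bm w(\bm u))\tanh\Bigl(\frac{\nabla_e\bm u}2\Bigr).
\end{equation}
This is the classical fixed-dimensional bias formula for generalized linear models \cite{CM91}, written in electrical terms. For earlier work on bias in the BT model, see \cite{WSR19}.

\begin{theorem}[Asymptotic normality]\label{thm:norm}
Suppose that $\eps\to0$. Let $(i,j)=(i_n,j_n)$ be any deterministic sequence of distinct pairs, and let $\bm b$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{eq:clt}
\frac{\nabla_{ij}(\uu-\bm u^*)-\nabla_{ij}\bm b}{\sqrt{R_{ij}}}\Rightarrow\mathcal N(0,1).
\end{equation}
The term $\nabla_{ij}\bm b$ may be dropped if $F_{ij}=o(\sqrt{R_{ij}})$. This condition and the hypothesis $\eps\to0$ both follow from
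\begin{equation}\label{eq:balance}
\lambda_2^2R_{ij}=\omega((\log n)^2).
\end{equation}
\item[(ii)] If $\eps=o((\log n)^{-2})$, then
\begin{equation}\label{eq:biasformula}
|\nabla_{ij}\bm b-\beta_{ij}(\bm u^*)|\lesssim\eps(\log n)^2F_{ij}+n^{-1}\sqrt{R_{ij}}.
\end{equation}
If also $\eps(\log n)^2F_{ij}=o(\sqrt{R_{ij}})$, then \eqref{eq:clt} holds with $\beta_{ij}(\uu)$ in place of $\nabla_{ij}\bm b$.
\end{enumerate}
In each limit statement, the denominator may be replaced by $\sqrt{R_{ij}(\bm w(\uu))}$.
\end{theorem}

Part (ii) gives computable confidence intervals for pairs that violate \eqref{eq:balance}. By \eqref{eq:epsgap} and Lemma~\ref{lm:F}, it applies whenever $\lambda_2=\omega((\log n)^5)$ and $\lambda_2^3R_{ij}=\omega((\log n)^7)$. In this range it supplies the debiasing procedure asked for in the conclusion of \cite{HLX26}.

The bias can vanish for particular utilities, so a general lower bound has to range over a class of models. Given positive integers $\bm M=(M_e)_{e\in E}$, let $\mathcal P(\bm M)$ consist of all models $(\bm m,\bm u^*)$ on the same graph with
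\[
\kappa\leq\log4\qquad\text{and}\qquad 4M_e\leq w_e\leq12M_e\quad\text{for all }e\in E .
\]
Every such model has $16M_e\leq m_e\leq75M_e$.

\begin{theorem}[Tightness on every graph]\label{thm:lower}
Consider any sequence of connected graphs with positive integer weights $\bm M$ such that $\eps(\bm M)=o((\log n)^{-3})$. The following hold for all large $n$.
\begin{enumerate}
\item[(i)] Under every model in $\mathcal P(\bm M)$, with probability at least $1-n^{-2}$, the MLE exists and
\[
|\nabla_{ij}(\uu-\bm u^*)|\lesssim\sqrt{R_{ij}(\bm M)\log n}+F_{ij}(\bm M)\qquad\text{for all }i\neq j.
\]
\item[(ii)] For each $i\neq j$, there is a model in $\mathcal P(\bm M)$ under which, with probability at least $1/4$, the MLE exists and
\[
|\nabla_{ij}(\uu-\bm u^*)|\gtrsim\sqrt{R_{ij}(\bm M)}+\frac{F_{ij}(\bm M)}{\log n}.
\]
\end{enumerate}
\end{theorem}

\subsection{Examples}

We begin with designs that contain a random graph. They include all independent-edge models with edge probabilities at least $p$.

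\begin{theorem}[Supergraphs of Erd\H{o}s--R\'enyi graphs]\label{thm:random}
\leavevmode
\begin{enumerate}
\item[(i)] Compare each edge of $G(n,p)$ at least $\ell\geq1$ times, and add any further comparisons, chosen without seeing the outcomes. If $np\geq C\log n$ and $np\ell\geq C\ee^\kappa\log n$ for a large absolute constant $C$, then with probability tending to one the MLE exists uniquely and
\[
\Delta_n\lesssim\sqrt{\frac{\ee^\kappa\log n}{np\ell}}.
\]
\item[(ii)] Let $\kappa$ be bounded. Compare each pair $\{k,l\}$ once with probability $p_{kl}\geq p$, independently, and put $\bar d_k=\sum_{l\neq k}p_{kl}$. If $(np)^2/\min\{\bar d_i,\bar d_j\}=\omega((\log n)^2)$, then
\[
\nabla_{ij}(\uu-\bm u^*)\big/\sqrt{R_{ij}(\bm w(\uu))}\Rightarrow\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

For bounded $\kappa$, the rate in (i) is optimal already for $G(n,p)$ \cite{CFMW19,CGZ22}. For arbitrary supergraphs, \cite{YCOM24} (with reweighting) and \cite{HLX26} reach it when $np\ell\gtrsim(\log n)^3$.

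Our other examples have layers $\V_0,\ldots,\V_N$, with edges only between consecutive layers. Let $E_s$ be the set of edges from $\V_{s-1}$ to $\V_s$. The \emph{sawtooth utilities} take the value $-(s\bmod3)\log2$ on $\V_s$, up to centering. For $e\in E_s$, they give $\theta_e=-\log4$ if $3\mid s$, and $\theta_e=\log2$ otherwise.

\begin{theorem}[Layered graphs]\label{thm:layer}
Let $i\in\V_0$ and $j\in\V_N$.
\begin{enumerate}
\item[(i)] \emph{Thick paths.} Let every layer have $k=\omega(\log n)$ objects, and compare every pair in consecutive layers once. If $N=o(k)$ and $\kappa$ is bounded, then the MLE is uniformly consistent. If $\liminf N/k>0$, then under the sawtooth utilities all effective resistances are $O(1/k+N/k^2)$, but
\[
\nabla_{ij}(\uu-\bm u^*)=(1+o_{\P}(1))\,\frac{3N}{172k}.
\]
\item[(ii)] \emph{Wired trees.} Let $\V_0=\{i\}$ and $\V_N=\{j\}$. Give $2^N$ children to $i$ and two children to each vertex of $\V_1,\ldots,\V_{N-2}$, and join each vertex of $\V_{N-1}$ to $j$. Take the sawtooth utilities, and let $m_e=18\ell$ if $\theta_e=\log2$ and $m_e=25\ell$ otherwise, where $\ell=\omega(\log n)$. Then $N\asymp\log n$, $\lambda_2\asymp\ell$, $R_{ij}\asymp1/(\ell\sqrt n)$, and
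\[
\nabla_{ij}(\uu-\bm u^*)=(1+o(1))\,\frac N{540\,\ell}+\sqrt{R_{ij}}\,Z_n,\qquad Z_n\Rightarrow\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

A thick path has $\lambda_2\lesssim k/N^2$, as one sees by using the layer index as a test function. Spectral criteria therefore stop before $N=\sqrt k$, while Theorem~\ref{thm:main} reaches the true threshold $N\asymp k$. For $N=k$, all resistances are $O(n^{-1/2})$ and the error converges to $3/172$.

In the wired tree, the bias has the exact order $\log n/\lambda_2$, and it dominates $\sqrt{R_{ij}\log n}$ when $\ell\leq\sqrt n$. So the remainder in \eqref{eq:intro2} cannot be reduced. In this family, the uncentered central limit theorem for $(i,j)$ holds if and only if \eqref{eq:balance} does.

\section{Proofs of main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof sketch}

As in \cite{HLX26}, we modify the likelihood so that its curvature is globally controlled. Our modification is centered at the true difference on each edge, and its width is allowed to shrink. Fix $r$ with
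\begin{equation}\label{eq:r}
\sqrt{\rho\log n}\leq r\leq1/3 .
\end{equation}
In particular, $\rho\leq r/3\leq1/9$. Define
\[
\phi_e(s)\coloneqq\frac{\sigma(\theta_e+s)-\sigma(\theta_e)}{\sigma'(\theta_e)}\qquad\text{for }|s|\leq r,
\]
and extend $\phi_e$ affinely on both sides to a $C^1$ function on $\R$. We have $\phi_e(0)=0$, $\phi_e'(0)=1$, and
\begin{equation}\label{eq:phi2}
\phi_e''(s)=-\tanh\Bigl(\frac{\theta_e+s}2\Bigr)\phi_e'(s)\qquad\text{for }|s|<r.
\end{equation}
Consequently, on all of $\R$,
\begin{equation}\label{eq:phi}
\ee^{-r}\leq\phi_e'\leq\ee^r\leq1.4,\qquad|\phi_e'-1|\leq1.2r,\qquad\phi_e'\text{ is $1.4$-Lipschitz}.
\end{equation}
The \emph{surrogate error} $\bm\delta\in\bm1^\perp$ is the solution of
\begin{equation}\label{eq:sur}
\sum_ew_e\phi_e(\nabla_e\bm\delta)\bm x_e=\sum_e\bigl(Y_e-m_e\sigma(\theta_e)\bigr)\bm x_e .
\end{equation}
This is the stationarity equation of a strongly convex function on $\bm1^\perp$, so it has a unique solution for every outcome. If $\max_e|\nabla_e\bm\delta|\leq r$, then $\bm u^*+\bm\delta$ solves \eqref{eq:score} and is the MLE. We decompose
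\[
\bm\delta=\bm z+\bm b+\bm h,\qquad\bm b\coloneqq\E\bm\delta,\qquad\E\bm h=\bm0 .
\]

Reversing one outcome changes $\bm\delta$ by the voltage of a unit current across the corresponding edge. If the network carrying this current were the same for all outcomes, the squared changes of $\nabla_{ij}\bm\delta$, weighted by the variances, would add up to $O(R_{ij})$. The networks do differ. However, we can bound the effect of the differences by a small multiple of the quantity being estimated, and this shows that $\bm h$ is negligible. Taking expectations in \eqref{eq:sur} then shows that $\bm b$ is the potential produced by a battery of strength $O(R_e)$ on each edge $e$. This is where the flow length arises.

\subsubsection{Full proof}

We prove the following statement, which is also used for the other theorems. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop}
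Assume \eqref{eq:r}.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-2}$, for all $i\neq j$,
\begin{equation}\label{eq:event}
|\nabla_{ij}\bm z|\leq8\sqrt{R_{ij}\log n},\qquad|\nabla_{ij}\bm h|\leq24r\sqrt{R_{ij}\log n}.
\end{equation}
Moreover, $\sup_x|\P(\nabla_{ij}(\bm\delta-\bm b)\leq x\sqrt{R_{ij}})-\Phi(x)|\lesssim r^{2/3}$ for all $i\neq j$.
\item[(b)] There are deterministic $\bar{\bm c},\bm q\in\R^E$ with $\ee^{-r}\leq\bar c_e/w_e\leq\ee^r$ and $|q_e|\leq4R_e$ such that
\begin{equation}\label{eq:battery}
w_e\E\phi_e(\nabla_e\bm\delta)=\bar c_e(\nabla_e\bm b-q_e),\qquad
\nabla_{ij}\bm b=\sum_eI_e^{ij}(\bar{\bm c})\,q_e .
\end{equation}
\item[(c)] Suppose in addition that
\begin{equation}\label{eq:local}
\max_e|\nabla_e\bm b|+16\sqrt{\rho\log n}\leq r .
\end{equation}
Then $\max_e|\nabla_e\bm\delta|\leq r$ and $\uu=\bm u^*+\bm\delta$ on the event \eqref{eq:event}, and
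\begin{equation}\label{eq:q}
q_e=\tfrac12\tanh(\theta_e/2)R_e+O\bigl((r+n^{-2})R_e\bigr).
\end{equation}
\end{enumerate}
\end{proposition}

\paragraph{Notation and concentration.}
Index the individual comparisons by $t$. Comparison $t$ takes place on the edge $e(t)$, and its outcome $y_t\in\{0,1\}$ has variance $\nu_t=\sigma'(\theta_{e(t)})$. For a function $f$ of $\bm y=(y_t)$, let $\partial_tf$ be its value with $y_t=1$ minus its value with $y_t=0$. The following lemma is a standard application of the entropy method \cite{BL98,BLM13}.

\begin{lemma}\label{lm:conc}
Let $\rho\leq1$. Suppose that $\sum_t\nu_t(\partial_tf)^2\leq a^2$ and $\max_t|\partial_tf|\leq a\sqrt\rho$ for every $\bm y$. Then $\Var f\leq a^2$, $\E(f-\E f)^4\lesssim a^4$, and
\[
\P(|f-\E f|>sa)\leq2\ee^{-s^2/12}\qquad\text{for }0\leq s\leq6/\sqrt\rho .
\]
\end{lemma}

\begin{proof}
We may assume that $a=1$ and $\E f=0$. The variance bound is the Efron--Stein inequality. Write $\Ent(Z)=\E Z\log Z-\E Z\log\E Z$. Jensen's inequality gives $\Ent(\ee^g)\leq\Cov(g,\ee^g)$. We apply this in each coordinate and use the subadditivity of entropy. For $0<\lambda\leq\rho^{-1/2}$,
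\[
\Ent(\ee^{\lambda f})\leq\E\sum_t\nu_t\,\lambda\,\partial_tf\;\partial_t\ee^{\lambda f}
\leq3\lambda^2\,\E\Bigl[\ee^{\lambda f}\sum_t\nu_t(\partial_tf)^2\Bigr]\leq3\lambda^2\E\ee^{\lambda f},
\]
where the second step uses $|\lambda\partial_tf|\leq1$. Thus the derivative of $\lambda^{-1}\log\E\ee^{\lambda f}$ is at most $3$, and so $\log\E\ee^{\lambda f}\leq3\lambda^2$. The same holds for $-f$. Take $\lambda=1$ for the fourth moment and $\lambda=s/6$ for the tail.
\end{proof}

Let $\|\bm f\|_*^2\coloneqq\bm f^\top\bm L\bm f$. Then
\begin{equation}\label{eq:energy}
\sum_t\nu_t(\nabla_{e(t)}\bm f)^2=\sum_ew_e(\nabla_e\bm f)^2=\|\bm f\|_*^2,\qquad
\max_e|\nabla_e\bm f|\leq\sqrt\rho\,\|\bm f\|_* .
\end{equation}
Whenever $\ee^{-r}\leq c_e/w_e\leq\ee^r$ for all $e$, we have, for every pair,
\begin{equation}\label{eq:pert}
\|\bm L_{\bm c}^\dagger\bm x_{ij}\|_*^2\leq2R_{ij},\qquad
\|(\bm L_{\bm c}^\dagger-\bm L^\dagger)\bm x_{ij}\|_*\leq2r\sqrt{R_{ij}}.
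\end{equation}
Indeed, $\bm v=\bm L_{\bm c}^\dagger\bm x_{ij}$ satisfies $\|\bm v\|_*^2\leq\ee^rR_{ij}(\bm c)\leq\ee^{2r}R_{ij}$. Also, $\bm f=\bm v-\bm L^\dagger\bm x_{ij}$ satisfies $\|\bm f\|_*^2=\bm f^\top(\bm L-\bm L_{\bm c})\bm v\leq1.2r\|\bm f\|_*\|\bm v\|_*$.

\paragraph{Analysis of the fluctuation.}
Fix an outcome vector $\bm y$, and put $\bm g^t\coloneqq\partial_t\bm\delta(\bm y)$. Subtracting the two versions of \eqref{eq:sur} gives
\[
\bm L_{\bm c^t}\bm g^t=\bm x_{e(t)},
\]
where $c_e^t/w_e$ is the average of $\phi_e'$ over an interval of length $|\nabla_e\bm g^t|$ with one endpoint at $\nabla_e\bm\delta(\bm y)$. We compare all the networks $\bm c^t$ with the single network $c_e\coloneqq w_e\phi_e'(\nabla_e\bm\delta(\bm y))$. By \eqref{eq:phi} and \eqref{eq:pert},
\begin{equation}\label{eq:ct}
|c_e^t-c_e|\leq0.7\,w_e|\nabla_e\bm g^t|,\qquad\|\bm g^t\|_*^2\leq2\rho .
\end{equation}
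For a pair $(i,j)$, let $\bm v=\bm L_{\bm c}^\dagger\bm x_{ij}$. Then
\begin{equation}\label{eq:zeta}
\nabla_{ij}\bm g^t=\bm v^\top\bm L_{\bm c}\bm g^t=\nabla_{e(t)}\bm v+\zeta_t,\qquad
\zeta_t\coloneqq\sum_e(c_e-c_e^t)\,\nabla_e\bm v\,\nabla_e\bm g^t .
\end{equation}
By \eqref{eq:ct} and the Cauchy--Schwarz inequality,
\[
\zeta_t^2\leq0.49\,\|\bm g^t\|_*^2\sum_ew_e(\nabla_e\bm v)^2(\nabla_e\bm g^t)^2
\leq\rho\sum_ew_e(\nabla_e\bm v)^2(\nabla_e\bm g^t)^2 .
\]
Define $V\coloneqq\max_{e\in E}\sum_t\nu_t(\nabla_e\bm g^t)^2$, which does not depend on the pair. Summing over $t$ gives
\begin{equation}\label{eq:sumzeta}
\sum_t\nu_t\zeta_t^2\leq\rho V\|\bm v\|_*^2\leq2\rho VR_{ij}.
\end{equation}
The triangle inequality in \eqref{eq:zeta}, together with \eqref{eq:energy} and \eqref{eq:pert}, now yields
\[
\Bigl(\sum_t\nu_t(\nabla_{ij}\bm g^t)^2\Bigr)^{1/2}\leq\sqrt{2R_{ij}}\,\bigl(1+\sqrt{\rho V}\bigr).
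\]
Taking the maximum over the edges $(i,j)$, we get $\sqrt V\leq\sqrt{2\rho}+\sqrt2\,\rho\sqrt V$. Since $\rho\leq1/9$, it follows that $V\leq4\rho$. Hence, for every pair, \eqref{eq:sumzeta} becomes
\begin{equation}\label{eq:sumzeta2}
\sum_t\nu_t\zeta_t^2\leq8\rho^2R_{ij}\leq r^2R_{ij}.
\end{equation}

Let $\bm v^0=\bm L^\dagger\bm x_{ij}$. Then $\nabla_{ij}\bm z=\sum_t(y_t-\E y_t)\nabla_{e(t)}\bm v^0$ has variance $R_{ij}$. By \eqref{eq:energy}, it satisfies the hypotheses of Lemma~\ref{lm:conc} with $a=\sqrt{R_{ij}}$. For the remainder we have two expressions:
\[
\partial_t\nabla_{ij}\bm h=\nabla_{e(t)}(\bm v-\bm v^0)+\zeta_t
=\nabla_{e(t)}\bigl[(\bm L_{\bm c^t}^\dagger-\bm L^\dagger)\bm x_{ij}\bigr].
\]
By \eqref{eq:energy}, \eqref{eq:pert} and \eqref{eq:sumzeta2}, the first gives $\sum_t\nu_t(\partial_t\nabla_{ij}\bm h)^2\leq9r^2R_{ij}$, and the second gives $|\partial_t\nabla_{ij}\bm h|\leq2r\sqrt{\rho R_{ij}}$. Since $\bm y$ was arbitrary, Lemma~\ref{lm:conc} applies to $\nabla_{ij}\bm h$ with $a=3r\sqrt{R_{ij}}$.

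Take $s=8\sqrt{\log n}$, which is allowed by \eqref{eq:r}. For a given pair, each inequality in \eqref{eq:event} fails with probability at most $2n^{-5}$. The total failure probability is at most $2n^{-3}\leq n^{-2}$.

The independent summands of $\nabla_{ij}\bm z/\sqrt{R_{ij}}$ are bounded by $\sqrt\rho$. By the Berry--Esseen theorem, its distribution function is within $O(\sqrt\rho)=O(r)$ of $\Phi$. By Chebyshev's inequality, $\P(|\nabla_{ij}\bm h|>r^{2/3}\sqrt{R_{ij}})\leq9r^{2/3}$. These two estimates complete the proof of (a).

\paragraph{Analysis of the mean.}
Fix an edge $e$, and write $\mu=\nabla_e\bm b$ and $X=\nabla_e(\bm z+\bm h)$. The two applications of Lemma~\ref{lm:conc} give
\begin{equation}\label{eq:moments}
\E X=0,\qquad\bigl|(\E X^2)^{1/2}-\sqrt{R_e}\bigr|\leq3r\sqrt{R_e},\qquad\E X^4\lesssim R_e^2 .
\end{equation}
Let $\Theta=\phi_e(\mu+X)-\phi_e(\mu)-\phi_e'(\mu)X$, so that $|\Theta|\leq0.7X^2$. Define
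\[
\bar c_e\coloneqq w_e\int_0^1\phi_e'(s\mu)\,ds,\qquad q_e\coloneqq-\frac{w_e}{\bar c_e}\,\E\Theta .
\]
Then $|q_e|\leq1.4\cdot0.7\cdot4R_e\leq4R_e$. Since $w_e\phi_e(\mu)=\bar c_e\mu$ and $\E X=0$, the first identity in \eqref{eq:battery} holds. Taking expectations in \eqref{eq:sur} gives
\begin{equation}\label{eq:mean}
\sum_ew_e\,\E\phi_e(\nabla_e\bm\delta)\,\bm x_e=\bm0,
\end{equation}
that is, $\bm L_{\bar{\bm c}}\bm b=\sum_e\bar c_eq_e\bm x_e$. Multiplying by $\bm x_{ij}^\top\bm L_{\bar{\bm c}}^\dagger$ gives the second identity. This proves (b).

Now assume \eqref{eq:local}. If \eqref{eq:event} holds for the edge $e$, then $|X|\leq16\sqrt{\rho\log n}$, so both $\mu$ and $\mu+X$ lie in $[-r,r]$. This proves the first claim of (c). In that case, Taylor's theorem and \eqref{eq:phi2} also give $\Theta=-\frac12\tanh(\theta_e/2)X^2+O(rX^2)$. The complementary event has probability at most $4n^{-5}$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality, it contributes $O(n^{-2}R_e)$ to each of $\E\Theta$ and $\E X^2$. Since $\E X^2=(1+O(r))R_e$ and $w_e/\bar c_e=1+O(r)$, we obtain \eqref{eq:q}. Proposition~\ref{prop} is proved.

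\paragraph{Completion of the proof.}
Take $r=16\eps$, which satisfies \eqref{eq:r}. Since $\bar{\bm c}\in\B(\bm w)$, part (b) gives $|\nabla_{ij}\bm b|\leq4F_{ij}$ for all pairs. In particular, \eqref{eq:local} holds. On the event \eqref{eq:event} we therefore have $\uu-\bm u^*=\bm z+\bm b+\bm h$, and \eqref{eq:main} and \eqref{eq:expansion} follow.\qed

\subsection{Proof of Theorem~\ref{thm:norm}}

Keep $r=16\eps$, which now tends to zero. Then \eqref{eq:clt} follows from parts (a) and (c) of Proposition~\ref{prop}. By \eqref{eq:expansion}, the centering is negligible when $F_{ij}=o(\sqrt{R_{ij}})$. Condition \eqref{eq:balance} implies this by Lemma~\ref{lm:F}. It also implies $\lambda_2=\omega((\log n)^2)$ by \eqref{eq:facts}, and hence $\eps\to0$ by \eqref{eq:epsgap}.

On the event \eqref{eq:event}, we have $\max_e|\nabla_e(\uu-\bm u^*)|\leq r$, so $\ee^{-r}\leq w_e(\uu)/w_e\leq\ee^r$. Thus $R_{kl}(\bm w(\uu))=(1+O(r))R_{kl}$ for all pairs. This justifies the plug-in denominator.

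For (ii), \eqref{eq:battery} and \eqref{eq:q} give
\[
\nabla_{ij}\bm b=\frac12\sum_eI_e^{ij}(\bar{\bm c})R_e\tanh(\theta_e/2)+O\bigl((r+n^{-2})F_{ij}\bigr),
\]
and $n^{-2}F_{ij}\leq n^{-1}\sqrt{R_{ij}}$ by Lemma~\ref{lm:F}. We replace $\bar{\bm c}$ by $\bm w$ using Lemma~\ref{lm:stab}(ii) with $\eta=2r$, and obtain \eqref{eq:biasformula}. Similarly, on the event \eqref{eq:event},
\[
\beta_{ij}(\uu)=\frac12\sum_eI_e^{ij}(\bm w(\uu))R_e\tanh(\theta_e/2)+O(rF_{ij}).
\]
Lemma~\ref{lm:stab}(ii) then bounds $|\beta_{ij}(\uu)-\beta_{ij}(\bm u^*)|$ by a constant times the right-hand side of \eqref{eq:biasformula}. Slutsky's theorem gives the last claim.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We need bounded utilities for which the terms of \eqref{eq:beta} do not cancel. We construct them from a sawtooth of random frequency. The idea adapts the Fourier argument of Charikar, Makarychev and Makarychev \cite{CMM07}, which turns an ordering of a directed graph into a directed cut at a logarithmic loss.

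\begin{lemma}\label{lm:saw}
For all conductances $\bm w$ and all $i\neq j$, there is $\bm a\in\{0,1,2\}^n$ such that
\[
\sum_eI_e^{ij}(\bm w)R_e(\bm w)\tanh\Bigl(\frac{\log2}2\nabla_e\bm a\Bigr)\geq\frac{\len_{\bm w}(\bm I^{ij}(\bm w))}{180\log(12n)}.
\]
\end{lemma}

\begin{proof}
Neither side depends on the orientation. Label the vertices in order of increasing voltage, and orient each edge towards its smaller label. Then $I_e^{ij}(\bm w)\geq0$ for all $e$. Put $g(x)=\tanh(x\log2/2)$. It suffices to find a random $\bm a$ with $\E g(a_k-a_l)\geq1/(180\log(12n))$ whenever $k>l$.

Let $U$ be uniform on $[0,1]$. Independently, let $\Omega$ have density $1/(x\log(12n))$ on $[1/(12n),1]$. Set $a_k=\lfloor3(\Omega k+U)\rfloor\bmod3$. Let $\chi$ be the $3$-periodic function on the integers with $\chi(0)=0$ and $\chi(\pm1)=\pm1$. Since $g(1)=1/3$ and $g(2)=3/5$,
\[
g(x)=\frac{14x+\chi(x)}{45}\qquad\text{for }x\in\{0,\pm1,\pm2\}.
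\]
Condition on $\Omega$, and let $d=k-l$. Each $a_k$ is uniform on $\{0,1,2\}$, so the linear term has mean zero. The integer $\lfloor3(\Omega k+U)\rfloor-\lfloor3(\Omega l+U)\rfloor$ is an unbiased rounding of $3\Omega d$ to an adjacent integer. Hence $\E[\chi(a_k-a_l)\mid\Omega]=\Lambda(\Omega d)$, where $\Lambda$ is the $1$-periodic piecewise linear function with values $0,1,-1,0$ at $0,\frac13,\frac23,1$. It follows that
\[
\E g(a_k-a_l)=\frac1{45\log(12n)}\int_{d/(12n)}^d\frac{\Lambda(s)}s\,ds .
\]
We have $\Lambda(1-s)=-\Lambda(s)$ and $\Lambda\geq0$ on $[0,\frac12]$. So the integral of $\Lambda(s)/s$ between consecutive nonnegative integers is nonnegative, and
\[
\int_0^1\frac{\Lambda(s)}s\,ds=\int_0^{1/2}\Lambda(s)\Bigl(\frac1s-\frac1{1-s}\Bigr)ds\geq\int_0^{1/3}\frac{3s}{2s}\,ds=\frac12 .
\]
The omitted interval $[0,d/(12n)]\subset[0,\frac1{12}]$ contributes at most $\frac14$. The required integral is therefore at least $\frac14$.
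\end{proof}

Fix a model in $\mathcal P(\bm M)$. All $o(\cdot)$ terms below are uniform over models and pairs. We have $\bm w/8\in\B(\bm M)$ and
\[
R_{ij}(\bm M)/12\leq R_{ij}\leq R_{ij}(\bm M)/4 .
\]
Apply Proposition~\ref{prop} with $r=16\eps(\bm M)$, which satisfies \eqref{eq:r} for large $n$. Then $|\bar c_e/8-w_e/8|\leq2rM_e$. Flows are invariant under scaling, so Lemma~\ref{lm:stab}(ii) for the network $\bm M$ gives
\begin{equation}\label{eq:close}
\len_{\bm M}\bigl(\bm I^{ij}(\bar{\bm c})-\bm I^{ij}(\bm w)\bigr)=o\Bigl(\frac{F_{ij}(\bm M)}{\log n}+\sqrt{R_{ij}(\bm M)}\Bigr).
\end{equation}
Since $|q_e|\leq R_e(\bm M)$, we deduce from \eqref{eq:battery} that, for large $n$,
\begin{equation}\label{eq:bM}
|\nabla_{ij}\bm b|\leq\len_{\bm M}(\bm I^{ij}(\bar{\bm c}))\leq2F_{ij}(\bm M)+\sqrt{R_{ij}(\bm M)}.
\end{equation}
On edges this is at most $2\eps(\bm M)$, and $16\sqrt{\rho\log n}\leq8\eps(\bm M)$. Thus \eqref{eq:local} holds, and (i) follows from \eqref{eq:event} and \eqref{eq:bM}.

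For (ii), use Lemma~\ref{lm:stab}(i) to choose a corner $\bm c$ of $\B(\bm M)$ that attains $F_{ij}(\bm M)$. Set $\bm w=8\bm c$, so that $w_e\in\{4M_e,12M_e\}$. Take $\bm a$ from Lemma~\ref{lm:saw}, and let $\bm u^*$ be the centered version of $(\log2)\bm a$. Then $\sigma'(\theta_e)\in\{\frac14,\frac29,\frac4{25}\}$. Since $4$ divides $w_e$, the number $m_e\coloneqq w_e/\sigma'(\theta_e)$ is an integer. This defines a model in $\mathcal P(\bm M)$ with Fisher weights $\bm w$, and
\[
\beta_{ij}(\bm u^*)\geq\frac{\len_{\bm w}(\bm I^{ij}(\bm w))}{360\log(12n)}\geq\frac{F_{ij}(\bm M)}{4320\log(12n)}.
\]
By \eqref{eq:battery}, \eqref{eq:q}, \eqref{eq:close} and \eqref{eq:bM},
\[
\nabla_{ij}\bm b=\beta_{ij}(\bm u^*)+o\Bigl(\frac{F_{ij}(\bm M)}{\log n}+\sqrt{R_{ij}(\bm M)}\Bigr).
\]
Finally, by parts (a) and (c) of Proposition~\ref{prop}, with probability at least $1-\Phi(1/2)-o(1)>1/4$ the MLE exists and $\nabla_{ij}(\uu-\bm u^*)\geq\nabla_{ij}\bm b+\frac12\sqrt{R_{ij}}$. This proves (ii).\qed

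\subsection{Proof of Theorem~\ref{thm:random}}

If $np\geq C\log n$, then the Laplacian of $G(n,p)$ has spectral gap at least $np/2$ with probability tending to one \cite{CFMW19}. On this event, Rayleigh monotonicity and \eqref{eq:wm} give $\lambda_2\geq\ee^{-\kappa}np\ell/8$. Conditioning on the design and applying Corollary~\ref{cor:gap} proves (i).

In (ii), we have $\bar d_k\geq(n-1)p$, so the hypothesis implies $np=\omega((\log n)^2)$. The design can be coupled to contain $G(n,p)$, and the same bound on $\lambda_2$ holds with $\ell=1$. By the Chernoff bound, the degrees of $i$ and $j$ are at most twice their means with probability tending to one. The resistance $R_{ij}$ is at least the reciprocal of the weighted degree of either endpoint, so $R_{ij}\geq2/\min\{\bar d_i,\bar d_j\}$. Hence \eqref{eq:balance} holds along every sequence of designs in these events, and Theorem~\ref{thm:norm} applies conditionally on the design.\qed

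\subsection{Proof of Theorem~\ref{thm:layer}}

\paragraph{The bias under symmetry.}
Consider either graph with the sawtooth utilities. We check below that $\rho\log n\to0$, so Proposition~\ref{prop} applies with $r=20\sqrt{\rho\log n}$. The automorphisms that preserve the layers also preserve the model, and they act transitively on each $E_s$. Thus $w_e\E\phi_e(\nabla_e\bm\delta)$ is constant on $E_s$. Summing the coordinates of \eqref{eq:mean} over $\V_0\cup\dots\cup\V_{s-1}$ shows that this constant is zero. By \eqref{eq:battery}, $\nabla_e\bm b=q_e$ for every edge, and so \eqref{eq:local} holds. Choose a path $e_1,\ldots,e_N$ from $i$ to $j$ with $e_s\in E_s$. Proposition~\ref{prop} gives
\begin{equation}\label{eq:layer}
\nabla_{ij}(\uu-\bm u^*)=\frac12\sum_{s=1}^N\bigl(\tanh(\theta_{e_s}/2)+o(1)\bigr)R_{e_s}+\sqrt{R_{ij}}\,Z_n,
\qquad Z_n\Rightarrow\mathcal N(0,1),
\end{equation}
where the $o(1)$ is deterministic and uniform in $s$. The values of $\tanh(\theta_{e_s}/2)$ repeat the pattern $\frac13,\frac13,-\frac35$.

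\paragraph{Thick paths.}
Suppose first that the utilities are constant on layers. Let $w_s$ be the common weight on $E_s$, with $w_0=w_{N+1}=0$. A vector supported on $\V_s$ with sum zero is an eigenvector of $\bm L$ with eigenvalue $d_s=k(w_s+w_{s+1})$. On vectors that are constant on layers, the network acts as a path with conductances $k^2w_s$. We decompose $\bm x_{ab}$ accordingly. For $a\in\V_s$ and $b\in\V_{s'}$ with $s<s'$, this gives
\begin{equation}\label{eq:thick}
R_{ab}=\Bigl(1-\frac1k\Bigr)\Bigl(\frac1{d_s}+\frac1{d_{s'}}\Bigr)+\sum_{l=s+1}^{s'}\frac1{k^2w_l},
\end{equation}
and $R_{ab}=2/d_s$ within a layer. For arbitrary utilities, comparison with $\bm u^*=\bm0$ yields
\[
\rho\lesssim\frac{\ee^\kappa}k,\qquad\max_{a,b}R_{ab}\lesssim\ee^\kappa\Bigl(\frac1k+\frac N{k^2}\Bigr).
\]
If $N=o(k)$, then the second bound of Lemma~\ref{lm:F} gives $\max_{a,b}F_{ab}\lesssim\ee^\kappa\sqrt{N/k}\to0$. Theorem~\ref{thm:main} then gives uniform consistency.

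For the sawtooth utilities, $w_s$ repeats the pattern $\frac29,\frac29,\frac4{25}$. By \eqref{eq:thick}, for $1<s<N$ the quantity $kR_{e_s}$ equals $\frac{450}{86}+O(1/k)$ if $3\mid s$, and $\frac94+\frac{225}{86}+O(1/k)$ otherwise. Each period therefore contributes
\[
\frac1{2k}\Bigl[\frac23\Bigl(\frac94+\frac{225}{86}\Bigr)-\frac35\cdot\frac{450}{86}+o(1)\Bigr]=\frac{9+o(1)}{172k}
\]
to \eqref{eq:layer}. There are $N/3+O(1)$ periods. When $\liminf N/k>0$, we also have $\sqrt{R_{ij}}=o(N/k)$. This proves (i).

\paragraph{Wired trees.}
Every Fisher weight equals $4\ell$, so $\rho\leq1/(4\ell)$. Also, $n=2+2^N(2^{N-1}-1)\asymp4^N$. We measure conductances in units of $4\ell$. By induction from the last layer, the conductance from a vertex of $\V_1\cup\dots\cup\V_{N-1}$ to $j$ through its descendants equals $1$. Hence $4\ell R_{ij}=2^{1-N}\asymp n^{-1/2}$.

For $s<N$, let $\alpha_s$ be the effective conductance between the parent endpoint of $e_s$ and $j$ after $e_s$ is deleted. The series and parallel laws give
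\[
\alpha_1=\frac{2^N-1}2,\qquad\alpha_{s+1}=\frac12+\frac{\alpha_s}{1+\alpha_s},\qquad4\ell R_{e_s}=\frac{1+\alpha_s}{1+2\alpha_s}.
\]
It follows that $0\leq\alpha_{s+1}-1\leq\min\{\frac12,(\alpha_s-1)/4\}$, and so $\sum_{s=1}^N|4\ell R_{e_s}-\frac23|=O(1)$. The deterministic term in \eqref{eq:layer} is therefore
\[
(1+o(1))\cdot\frac12\cdot\frac N3\cdot\Bigl(\frac23-\frac35\Bigr)\cdot\frac1{6\ell}=(1+o(1))\frac N{540\,\ell}.
\]

It remains to estimate the spectral gap. Since $4\ell R_{e_1}\geq\frac12$, \eqref{eq:facts} gives $\lambda_2\leq16\ell$. Let $\bm L'$ be $\bm L$ with row and column $j$ removed, and let $\bm f$ equal $(2/3)^s$ on $\V_s$ for $s<N$. The ratio $(\bm L'\bm f)_a/(4\ell f_a)$ equals $2^N/3$ at the root, $\frac12$ on $\V_{N-1}$, and $3-\frac32-\frac43=\frac16$ elsewhere. Pairing $\bm f$ with a nonnegative eigenvector for the smallest eigenvalue of $\bm L'$ shows that this eigenvalue is at least $2\ell/3$. By interlacing, $\lambda_2\geq2\ell/3$.\qed

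\section{Conclusion and future work}\label{sec:con}

Under a condition on the compared pairs alone, the error of the MLE splits into a nearly Gaussian fluctuation at the scale of the effective resistance and a deterministic bias bounded by the flow length. This determines the optimal guarantee in terms of the spectral gap, and it explains why small resistances do not suffice for consistency.

Two questions remain. First, the flow terms in the two parts of Theorem~\ref{thm:lower} differ by a factor $\log n$, and the lower bound lets the comparison counts vary by constant factors. We have not determined the worst-case bias of each fixed design up to constants. Second, our negative results concern the MLE, and the correction in Theorem~\ref{thm:norm}(ii) removes only the leading bias. We do not know whether some other estimator attains the rate $\sqrt{R_{ij}\log n}$ on every graph for which $\rho\log n$ is small.

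\end{document}
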